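# A direct construction of almost quadratic convex functions on Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nepechiy proved that near any point $p$ of a finite-dimensional Alexandrov space there is a $2$-convex function that agrees with $\operatorname{dist}_p^2$ to second order and lifts to noncollapsing approximations. We give a short proof. It uses no induction over singularities, no convex hypersurfaces and no quasigeodesics. At each scale the function is a minimum of finitely many polynomials in distance functions.

## 1. Introduction

Write $d_a=|a\,\cdot|$ for the distance from $a$. A locally Lipschitz function $f$ is *$\lambda$-concave* if $f(\gamma(t))-\lambda t^2/2$ is concave for every geodesic (unit-speed shortest path) $\gamma$ in its domain. If the space has boundary, this is required of the pullback of $f$ to the double. The function is *$\lambda$-convex* if $-f$ is $(-\lambda)$-concave.

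**Previous results.** Perelman [P2] constructed strictly concave functions near every point of an Alexandrov space. Kapovitch [K] obtained such functions with a maximum at the given point, together with lifts to noncollapsing sequences. Petrunin [Pet, 7.3.6] asked for the sharp version: a $(-2+\varepsilon)$-concave function $f$ with $f(p)=0$ and $f\ge-d_p^2$. Nepechiy [N] answered this question and proved the theorem quoted in the abstract. His construction is a key input to Lebedeva's proof of the boundary conjecture for smoothable spaces [L]. I know of no other proof of his theorem.

We prove it in the following form.

**Theorem.** *Let $A$ be an $n$-dimensional Alexandrov space of curvature $\ge\kappa$, possibly with boundary, and let $p\in A$. There exist $r>0$, a nondecreasing function $\theta\ge0$ with $\theta(R)\to0$ as $R\to0$, and a $(-2)$-concave function $f\colon B_r(p)\to\mathbb R$ with the following properties.*

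1. *We have $|f+d_p^2|\le\theta(d_p)\,d_p^2$. For each $R\le r$, the function $f$ is $(2+\theta(R))R$-Lipschitz on $B_R(p)$.*
2. *Suppose $(A_i,p_i)\to(A,p)$, where the $A_i$ are $n$-dimensional Alexandrov spaces of curvature $\ge\kappa$. For large $i$ there are $(-2)$-concave functions $f_i\colon B_r(p_i)\to\mathbb R$ with $f_i(p_i)=0$ that converge uniformly to $f$. For each $R\le r$ and all large $i$, the function $f_i$ is $(2+\theta(R))R$-Lipschitz on $B_R(p_i)$.*

This contains Theorems A and B of [N], including liftability. Indeed, $-f$ is $2$-convex and $-f/d_p^2\to1$ at $p$. Given $0<\varepsilon<1$, choose $R\le r$ with $\theta(R)\le\varepsilon/2$. On $B_R(p)$, the function $(1-\varepsilon/2)f$ is $(-2+\varepsilon)$-concave and $2R$-Lipschitz, and
$$-(1-\varepsilon^2/4)\,d_p^2\le(1-\varepsilon/2)f\le-(1-\varepsilon)\,d_p^2 .$$
For large $i$, the functions $(1-\varepsilon/2)f_i$ vanish at $p_i$ and have the same concavity and Lipschitz bounds on $B_R(p_i)$. By uniform convergence they lie between $-d_{p_i}^2$ and $-(1-2\varepsilon)d_{p_i}^2$ outside balls about $p_i$ whose radii tend to $0$. This is $\varepsilon$-constructibility in the sense of [N, Definition 1.1].

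**What is new.** The contribution is the proof. Nepechiy argues by downward induction on the dimension of the Euclidean factor of $T_pA$. Each inductive step builds and lifts a convex region, estimates the distance to its boundary using quasigeodesics, and glues infinitely many scales with a reparametrization function.

We replace this induction by one device. Distance functions have only an upper Hessian bound, so normally they can be used only with positive coefficients. We add in advance a small sum $h=\sum c_ad_a^2$, with positive weights fixed on a dense set. This allows us to *subtract* sufficiently small multiples of the functions $d_a^2$.

At any point $q$, Lemma 1 provides a combination whose subtraction has no first-order effect along the Euclidean factor of $T_q$, and gives a first-order gain in every other direction. This gain absorbs the large constants in Perelman's construction. All points, regular or singular, are then handled by the same argument. The scales are glued only once, by an explicit formula.

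Several ingredients are borrowed. The packing argument in Lemma 2 and the use of concave functions of distances come from [P2, K]. From [N] come the separate treatment of the two factors of a cone, the idea that a first-order term can absorb errors on the non-Euclidean factor, the use of noncontracting maps, and patching by minima over points and over scales.

## 2. Standard facts

Assume $n\ge1$. In a cone with vertex $o$, put $|v|=|ov|$ and $\langle v,w\rangle=|v||w|\cos\angle(v,w)$. The set of directions of geodesics from $q$ to $a$ is $\Uparrow_q^a\subset\Sigma_q$, and $\uparrow_q^a$ denotes one of them. Put
$$\operatorname{lip}g(x)=\limsup_{y\to x}\frac{|g(y)-g(x)|}{|xy|}.$$

We use the following facts about an $n$-dimensional Alexandrov space. For (F1)–(F3), see [BGP] and [BBI].

**(F1) Comparison.** Suppose the curvature is $\ge-\delta$, where $\delta\ge0$. Angles are at least the comparison angles $\tilde\angle$, and geodesics do not branch. Along geodesics, $(d_a^2)''\le2+\delta d_a^2$ in the sense of distributions. Consequently $(d_a^4)''\le14d_a^2$ wherever $\delta d_a^2\le1$. If $\delta=0$, then
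$$|ax|^2\le|aq|^2+|qx|^2-2|aq||qx|\langle\uparrow_q^a,\uparrow_q^x\rangle .$$

**(F2) Tangent cones.** The blow-ups at $q$ converge to the cone $T_q$ over the compact space $\Sigma_q$. By the splitting theorem, $T_q=\mathbb R^k\times C$, where $C$ is a nonnegatively curved $(n-k)$-dimensional cone containing no line.

**(F3) Directions and first variation.** Directions of geodesics are dense in $\Sigma_q$. If $y$ is an interior point of a geodesic leaving $q$ in direction $\xi$, then $\Uparrow_q^a\to\{\xi\}$ as $a\to y$. If $x\to q\ne a$ and $\uparrow_q^x\to v$, then
$$\frac{|ax|-|aq|}{|qx|}\to-\max_{\xi\in\Uparrow_q^a}\langle\xi,v\rangle .$$

**(F4) Polar vectors** [Pet, Lemma 1.3.9]. For each $v\in T_q$ there is $v^*\in T_q$ with $|v^*|\le|v|$ and $\langle v,\cdot\rangle+\langle v^*,\cdot\rangle\ge0$. One takes the gradient of $-\langle v,\cdot\rangle$ at the vertex.

**(F5) Noncontracting maps** [BBI, Proposition 10.6.10]. For each $v\in\Sigma_q$ there is a noncontracting map $\Sigma_q\to S^{n-1}$ that preserves distances from $v$. For $n\le2$ this is immediate.

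**Boundary.** The double of an Alexandrov space has the same curvature bound [P1, 5.2]. If a geodesic of the double meets the boundary at two interior times, then reflection and non-branching show that it lies in the boundary. So the projection of any geodesic of the double consists of at most two geodesics.

The differential inequalities in (F1) hold along the whole projection, because $d_a^2$ pulls back to a minimum of two squared distance functions. Whenever we check concavity below, "geodesic" includes these projections. The possible break point is harmless, since first variation along the curve is needed only at almost every time.

## 3. Two lemmas on a tangent cone

Let $T=\mathbb R^k\times C$ be a tangent cone as in (F2), and let $\Sigma$ be its set of unit vectors. We regard both factors as subsets of $T$. Each function $\ell=\langle w,\cdot\rangle$ is positively homogeneous, is linear on $\mathbb R^k$, and satisfies
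$$\ell(v_1,v_2)=\ell(v_1)+\ell(v_2)\qquad(v_1\in\mathbb R^k,\ v_2\in C).\tag{1}$$

**Lemma 1.** *Let $\Xi\subset\Sigma$ be dense, and let $\mathcal P$ be the set of finite sums $\sum t_i\langle\zeta_i,\cdot\rangle$ with $t_i\ge0$ and $\zeta_i\in\Xi$. Some $\ell\in\mathcal P$ vanishes on $\mathbb R^k$ and is positive on $T\setminus\mathbb R^k$.*

*Proof.* If $C$ is a point, take $\ell=0$. Otherwise, for $v\in\Sigma\cap C$, consider the nonnegative function $\langle v,\cdot\rangle+\langle v^*,\cdot\rangle$. It vanishes on $\mathbb R^k$, being linear there. It is positive at $v$, since $\langle v,v^*\rangle=-1$ would give a line in $C$. By compactness, a finite sum $\ell_0$ of such functions is positive on $\Sigma\cap C$.

Choose $\ell_1,\ell_2,\ldots\in\mathcal P$ converging to $\ell_0$ uniformly on $\Sigma$. The restrictions of the members of $\mathcal P$ to $\mathbb R^k$ form a dense convex subset of $(\mathbb R^k)^*$, hence all of it. Fix $2k$ members of $\mathcal P$ that restrict to the coordinate functions and their negatives.

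By adding nonnegative multiples of these, with coefficients tending to $0$, we make each $\ell_m$ vanish on $\mathbb R^k$. For large $m$ the result is still positive on $\Sigma\cap C$. By (1), it is positive off $\mathbb R^k$. ∎

**Lemma 2.** *For $0<\varepsilon<1$ there are $\xi_1,\dots,\xi_N\in\Sigma$, weights $s_j>0$, and $\eta>0$ such that:*

*(i) $\sum s_j\langle\xi_j,v\rangle^2=1-\varepsilon$ for every unit vector $v\in\mathbb R^k$;*

*(ii) $\sum s_j\langle z_j,e\rangle^2>1-2\varepsilon$ whenever $e,z_1,\dots,z_N\in S^{n-1}$ and $\angle(z_i,z_j)\ge\angle(\xi_i,\xi_j)-\eta$ for all $i,j$.*

*Proof.* Put $m=n-k$. There is a finite set $Z\subset\Sigma\cap C$ such that the image of every noncontracting map $z\colon Z\to S^{m-1}$ spans $\mathbb R^m$. This is trivial for $m\le1$. For $m\ge2$, the space $\Sigma\cap C$ has Hausdorff dimension $m-1$. So for some $\alpha>0$ it has an $\alpha$-separated subset $Z$ with more points than any $\alpha$-separated subset of $S^{m-2}$.

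These maps $z$ form a compact set. Hence there is $M>0$ such that
$$M\sum_{\zeta\in Z}\langle z(\zeta),w\rangle^2\ge|w|^2$$
for all of them and all $w\in\mathbb R^m$.

Let the $\xi_j$ be the vectors $\pm e_1,\dots,\pm e_k$, where the $e_i$ are an orthonormal basis of $\mathbb R^k$, together with the points of $Z$. Give the former weight $(1-\varepsilon)/2$ and the latter weight $(1-\varepsilon)M$. Then (i) holds.

Consider a configuration as in (ii) with $\eta=0$. The images of $e_i$ and $-e_i$ are antipodal. Every other $z_j$ makes an angle $\ge\pi/2$ with both, so it is orthogonal to them. Thus the images of the $e_i$ are orthonormal, and $Z$ is mapped into their orthogonal complement. The sum in (ii) is therefore at least $1-\varepsilon$. By compactness, (ii) holds for some $\eta>0$. ∎

## 4. The construction at one scale

Let $K$ be an $n$-dimensional cone of curvature $\ge0$ with vertex $o$, and put $\bar B=\bar B_1(o)$.

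An *expression* is a function $g=\Phi(d_{a_1},\dots,d_{a_N})$, with $\Phi$ locally Lipschitz, considered together with this formula. In this section all the points $a_j$ lie in $\bar B_2(o)$.

A *$\delta$-copy* of $g$ is a function $\hat g=\Phi(d_{\hat a_1},\dots,d_{\hat a_N})$ on a pointed $n$-dimensional Alexandrov space $(X,\hat o)$ of curvature $\ge-\delta$, subject to the following condition. For some metric on $K\sqcup X$ extending the given ones, the distances $|o\hat o|$ and $|a_j\hat a_j|$, and the Hausdorff distance between $B_3(o)$ and $B_3(\hat o)$, are all less than $\delta$. A property holds for *close copies* if, for some $\delta>0$, it holds for all $\delta$-copies.

**Proposition 3.** *For every $\varepsilon>0$ there is an expression $g$ on $K$ whose close copies are $(-2)$-concave on $B_1(\hat o)$ and satisfy there*
$$|\hat g+d_{\hat o}^2|\le\varepsilon,\qquad\operatorname{lip}\hat g\le2d_{\hat o}+\varepsilon .$$

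Fix a small $\varepsilon>0$. All constants in $O(\varepsilon)$ below are absolute. Fix a countable dense set $D\subset B_2(o)$ and weights $c_a>0$ with $\sum_{a\in D}c_a=\varepsilon$. For finite $E\subset D$, put
$$h_E=\sum_{a\in E}c_ad_a^2 .$$
On $B_2(\hat o)$, close copies of $h_E$ have size $O(\varepsilon)$ and are $O(\varepsilon)$-Lipschitz and $3\varepsilon$-concave.

The next lemma is the step that replaces the induction.

**Lemma 4.** *For each $q\in\bar B$ there are an expression $G_q$, a finite set $E_q\subset D$ and a radius $r_q\in(0,\varepsilon)$ such that:*

*(a) $G_q(q)=0$, and $G_q>-d_q^2$ on $\bar B\setminus\{q\}$;*

*(b) on $B_{r_q}(\hat q)$, close copies of $G_q+h_{E_q}$ are $(-2+O(\varepsilon))$-concave and have $\operatorname{lip}=O(\varepsilon)$.*

*Proof.* **The formula.** Write $T_qK=\mathbb R^k\times C$. By (F3), the directions $\uparrow_q^b$ with $b\in D\setminus\{q\}$ are dense in $\Sigma_q$. Lemma 1 gives a finite sum
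$$\ell=\sum t_i\langle\uparrow_q^{b_i},\cdot\rangle,\qquad t_i\ge0,\quad b_i\in D\setminus\{q\},$$
that vanishes on $\mathbb R^k$ and is positive elsewhere.

Take $\xi_j,s_j,\eta$ from Lemma 2. Choose $a_j\in D\setminus\{q\}$ so that
$$\tilde\angle a_iqa_j>\angle(\xi_i,\xi_j)-\eta\quad\text{for all }i,j,\tag{2}$$
$$\sum_js_j\max_{\xi\in\Uparrow_q^{a_j}}\langle\xi,v\rangle^2<1-\frac\varepsilon2\quad\text{for all unit }v\in\mathbb R^k.\tag{3}$$
To do this, take geodesics from $q$ with directions sufficiently close to the $\xi_j$. Interior points of these geodesics near $q$ satisfy (2) and (3). By (F3), so do sufficiently nearby points of $D$.

Let $E_q$ consist of all the $a_j$ and $b_i$. For $\tau>0$, put
$$u_a=\frac{d_a^2-|aq|^2}{2|aq|},\qquad G=-\tau\sum_it_iu_{b_i}-\sum_js_ju_{a_j}^2 .$$
Collecting terms, we can write
$$H:=G+h_{E_q}=\sum_{a\in E_q}\varphi_a(d_a^2),$$
where the $\varphi_a$ are polynomials of degree at most $2$. Since $u_a(q)=0$, we have $\varphi_a'(|aq|^2)\to c_a$ as $\tau\to0$. Fix $\tau>0$ so small that $\tau\sum t_i/|b_iq|<\varepsilon$ and
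$$0<\varphi_a'(|aq|^2)<2c_a\qquad(a\in E_q).\tag{4}$$

**Proof of (a).** The last inequality in (F1) gives
$$\frac{G(x)}{|qx|^2}\ \ge\ \frac{\tau\,\ell(\uparrow_q^x)}{|qx|}-\frac\varepsilon2-\sum_js_j\left(\frac{u_{a_j}(x)}{|qx|}\right)^2 .$$
Let $x\to q$ along a sequence with $\uparrow_q^x\to v$.

- If $v\notin\mathbb R^k$, the first term tends to $+\infty$ and the others stay bounded.
- If $v\in\mathbb R^k$, the first term is nonnegative. By (F3) and (3), the last sum has a limit smaller than $1-\varepsilon/2$.

In both cases the lower limit exceeds $-1$. Since $\Sigma_q$ is compact, $G>-d_q^2$ in a punctured neighborhood of $q$. Therefore
$$G_q=G+\Lambda d_q^4$$
satisfies (a) for a sufficiently large constant $\Lambda>0$.

**Proof of (b).** Choose $r_q$ small, and then take the copy sufficiently close. By continuity, for every $x\in B_{r_q}(\hat q)$, the strict inequalities (2) and (4) hold with $q$ replaced by $x$ and each $a$ by $\hat a$. We can also ensure that $|\hat a_jx|>(1-\varepsilon)|a_jq|$. In particular, (4) gives $\operatorname{lip}\hat H=O(\varepsilon)$.

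Restrict all functions to a geodesic in this ball. Each $d_{\hat a}^2$ is $3$-concave, and $\varphi_a$ is increasing on its range. So $\hat H$ is semiconcave, and it suffices to bound $\hat H''$ almost everywhere. At almost every time,
$$\hat H''=\sum_a\varphi_a'(d_{\hat a}^2)\,(d_{\hat a}^2)''-2\sum_js_j(\hat u_{a_j}')^2\ \le\ 6\varepsilon-2\sum_js_j(\hat u_{a_j}')^2 .$$
Let $x$ be the position and $v$ the direction of the geodesic at such a time. By first variation, for suitable choices of the directions,
$$\hat u_{a_j}'=-\frac{|\hat a_jx|}{|a_jq|}\,\langle\uparrow_x^{\hat a_j},v\rangle .$$

Apply (F5) at $v\in\Sigma_x$. Let $e$ and $z_j$ be the images of $v$ and $\uparrow_x^{\hat a_j}$ in $S^{n-1}$; this is where $\dim X=n$ is used. Then $\langle z_j,e\rangle=\langle\uparrow_x^{\hat a_j},v\rangle$. By angle comparison and (2) at $x$, the $z_j$ satisfy the hypothesis of Lemma 2(ii). Hence
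$$\hat H''\le6\varepsilon-2(1-\varepsilon)^2(1-2\varepsilon)=-2+O(\varepsilon).$$

Finally, $\Lambda d_{\hat q}^4$ adds at most $14\Lambda r_q^2$ to the second derivative and $4\Lambda r_q^3$ to $\operatorname{lip}$. Both are less than $\varepsilon$ if $r_q$ is small. ∎

*Proof of Proposition 3.* For $q\in\bar B$, let $2q$ be its image under the dilation of $K$ by $2$. The cosine law in the cone gives $d_{2q}^2-2|q|^2=2d_q^2-d_o^2$. Put
$$P_q=d_{2q}^2-2|q|^2+2G_q .$$
Then $P_q+d_o^2=2(G_q+d_q^2)$ vanishes at $q$ and is positive on the rest of $\bar B$. Choose $\sigma_q\in(0,\varepsilon)$ such that
$$P_q-\sigma_q>-d_o^2\quad\text{on }\bar B\setminus B_{r_q/2}(q).\tag{5}$$

The open sets $\{P_q-\sigma_q<-d_o^2\}$ cover $\bar B$. Take a finite subcover, indexed by $S\subset\bar B$, and define
$$P=\min_{q\in S}(P_q-\sigma_q),\qquad E=\bigcup_{q\in S}E_q,\qquad g=P+2h_E .$$
On $\bar B$ we have
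$$-\varepsilon<P+d_o^2<0.\tag{6}$$
Thus close copies satisfy $|\hat g+d_{\hat o}^2|=O(\varepsilon)$ on $B_1(\hat o)$.

By (5), (6) and compactness, the term $P_q-\sigma_q$ exceeds $P$ by a definite amount on $\bar B\setminus B_{r_q/2}(q)$. So in a close copy, this term can attain the minimum at $x\in B_1(\hat o)$ only if $x\in B_{r_q}(\hat q)$. On that ball we use the decomposition
$$P_q+2h_E=(d_{2q}^2-2|q|^2)+2(G_q+h_{E_q})+2h_{E\setminus E_q}.$$
By (F1) and Lemma 4(b), a close copy of this function has second derivative at most $2-4+O(\varepsilon)$ there. It also has
$$\operatorname{lip}\le2|q|+O(\varepsilon)=2d_{\hat o}+O(\varepsilon).$$

Both bounds pass to finite minima, and concavity is a local property. So $\hat g$ satisfies both bounds on $B_1(\hat o)$. Multiplying $g$ by a constant $1+O(\varepsilon)$ makes its close copies $(-2)$-concave, and the other errors remain $O(\varepsilon)$. Since $\varepsilon$ was arbitrary, the proposition follows. ∎

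## 5. Proof of the theorem

Put $d=d_p$, $r_k=2^{-k}$ and $U_k=B_{r_k}(p)$. The spaces $(r_k^{-1}A,p)$ converge to $(T_pA,o)$, and their curvature bounds tend to $0$.

Apply Proposition 3 to $T_pA$ with $\varepsilon=\omega_k^2$, where $\omega_k>0$ is nonincreasing and tends to $0$ sufficiently slowly. For all large $k$, the space $r_k^{-1}A$ then carries a close copy with $\hat o=p$. Multiply this copy by $r_k^2$. For $k\ge k_0$ we obtain expressions $g_k$ on $A$ that are $(-2)$-concave on $U_k$ and satisfy there
$$|g_k+d^2|\le\omega_k^2r_k^2,\qquad\operatorname{lip}g_k\le2d+\omega_kr_k .\tag{7}$$
Take $k_0$ so large that $\omega_{k_0}\le1/100$ and $|\kappa|r_{k_0}^2\le1$, and set $r=r_{k_0}/2$.

**Gluing.** For $m\ge k_0$ and $x\in U_{k_0}$, define
$$v_k=(1+7\omega_k)g_k+\omega_k\left(\frac{r_k^2}8+\frac{d^4}{r_k^2}\right),\qquad F_m(x)=\min\{v_k(x):k_0\le k\le m,\ x\in U_k\}.$$
Since $(d^4)''\le14r_k^2$ on $U_k$, the function $v_k$ is $(-2)$-concave there. By (7), on $\bar U_k$ we have
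$$v_k+d^2=\omega_k\left(\frac{r_k^2}8-7d^2+\frac{d^4}{r_k^2}+\beta_k\right),\qquad|\beta_k|\le\frac{r_k^2}{50}.\tag{8}$$
On the sphere $\{d=r_k\}$, with $k>k_0$, this gives
$$v_{k-1}+d^2<-6\omega_{k-1}r_k^2\le-6\omega_kr_k^2<v_k+d^2 .\tag{9}$$
So $v_k$ does not attain the minimum near this sphere. Locally, therefore, $F_m$ is the minimum of a fixed finite family of $(-2)$-concave functions. Hence $F_m$ is $(-2)$-concave on $U_{k_0}$.

**Size.** Fix $x\in U_{k_0}$ and put $\rho=\max\{d(x),r_m\}$. Let $j\le m$ be the largest index with $x\in U_j$, so that $r_j\le2\rho$. If $v_k$ attains the minimum at $x$, then $k\le j$, and (8) gives, at $x$,
$$\omega_k\left(\frac{r_k^2}{10}-7\rho^2\right)\le v_k+d^2\le v_j+d^2\le\frac{\omega_jr_j^2}4\le\omega_k\rho^2 .$$
Thus $r_k\le9\rho$ and $|F_m+d^2|\le7\omega_k\rho^2$. Also, (7) gives $\operatorname{lip}v_k\le2d+20\omega_kr_k$. Set
$$\theta_0(\rho)=180\max\{\omega_k:k\ge k_0,\ r_k\le9\rho\}.$$
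This function is nondecreasing and tends to $0$ with $\rho$. We have shown that
$$|F_m+d^2|\le\theta_0(\rho)\rho^2,\qquad\operatorname{lip}F_m\le2d+\theta_0(\rho)\rho .\tag{10}$$

**Lipschitz constant.** Let $r_m\le R\le r$ and put $\mu=\theta_0(2R)$. A geodesic joining two points of $B_R(p)$ lies in $B_{2R}(p)$, where $|F_m+d^2|\le4\mu R^2$. By concavity, $F_m\ge-(1+4\mu)R^2$ along it. Hence $d^2\le(1+8\mu)R^2$ along it, and so $d\le(1+4\mu)R$.

Integrating the second bound in (10) shows that $F_m$ is $(2+10\mu)R$-Lipschitz on $B_R(p)$. Put $\theta(R)=10\,\theta_0(2R)$ and $\theta(0)=0$.

**The limit.** For $m'>m$, the functions $F_{m'}$ and $F_m$ agree outside $U_m$. By (10), they differ by at most $2\theta_0(r_m)r_m^2$ on $U_m$. So $F_m$ converges uniformly to a $(-2)$-concave function $f$. The bounds above pass to the limit and give assertion 1.

**The lifts.** Let $(A_i,p_i)\to(A,p)$ be as in assertion 2. Choose points of $A_i$ converging to the finitely many points that occur in $g_k$, and define $g_{k,i}$ by the same formula.

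For spaces with the given dimension and curvature bound, being a $\delta$-copy is an open condition. So for fixed $k$ and all large $i$, the function $g_{k,i}$ is $(-2)$-concave on $B_{r_k}(p_i)$ and satisfies (7) with $d=d_{p_i}$. For fixed $m$ and large $i$, the construction above therefore gives $(-2)$-concave functions $F_{m,i}$ with the same size and Lipschitz bounds as $F_m$.

As $i\to\infty$, the functions $F_{m,i}$ converge uniformly to $F_m$ on the balls of radius $r$. Indeed, each term converges uniformly. If $x_i\to x$, the sets of admissible indices at $x_i$ and at $x$ can eventually differ only by an index $k$ with $d(x)=r_k$. By (9), this index does not affect the minimum.

Now let $m(i)\to\infty$ slowly enough that $F_{m(i),i}$ has these properties and converges uniformly to $f$. Since $f(p)=0$, the functions
$$f_i=F_{m(i),i}-F_{m(i),i}(p_i)$$
satisfy assertion 2. ∎
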